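\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand\Q{\mathbb{Q}}
\newcommand\Z{\mathbb{Z}}
\newcommand\A{\mathbb{A}}
\newcommand\PP{\mathbb{P}}
\newcommand\Gm{\mathbb{G}_m}
\newcommand\II{\mathbf{I}}
\newcommand\GG{\mathbf{G}}
\newcommand\OC{\mathcal{O}}
\newcommand\XC{\mathcal{X}}
\newcommand\YC{\mathcal{Y}}
\newcommand\ZC{\mathcal{Z}}
\newcommand\DC{\mathcal{D}}
\newcommand\HC{\mathcal{H}}
\newcommand\CC{\mathcal{C}}
\newcommand\Kb{\overline{K}}
\newcommand\Lb{\breve{L}}
\newcommand\Bst{\mathbb{B}_{\mathrm{st}}}
\newcommand\Bdr{\mathbb{B}_{\mathrm{dR}}}
\newcommand\Acris{\mathbb{A}_{\mathrm{cris}}}
\newcommand\Dst{D_{\mathrm{st}}}
\newcommand\Ddr{D_{\mathrm{dR}}}
\newcommand\HK{\mathrm{HK}}
\newcommand\et{\text{\rm\'et}}
\newcommand\aB{\alpha^{\mathrm{B}}}
\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\Gal{Gal}
\DeclareMathOperator\End{End}
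\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\res{res}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\theoremstyle{plain}
\newtheorem{Pro}[Def]{Proposition}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{The}[Def]{Theorem}
\newtheorem{Cor}[Def]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Def]{Remark}

\title{Period morphisms and functoriality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the comparison isomorphism between $p$-adic \'etale cohomology and Hyodo--Kato cohomology is determined by functoriality. In each degree $n\ge1$, the functorial period morphisms on quasi-projective varieties over a $p$-adic field form a line. No compatibility with products or Chern classes is assumed, nor any integral structure or lifting to complexes. On smooth varieties there is only one normalized multiplicative period isomorphism. On smooth projective varieties, in contrast, the usual axioms allow uncountably many. We prove that a bound on the denominators restores uniqueness up to sign, even for isomorphisms defined only in the case of good reduction. The proofs study the Galois representations attached to a hypersurface section that moves in a residue disc.
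\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The conjecture of Fontaine and Jannsen asks for a functorial isomorphism, over the period ring $\Bst$, between the $p$-adic \'etale cohomology of a variety and its Hyodo--Kato cohomology. It now has many proofs. They use syntomic cohomology \cite{FM,Tsu}, almost \'etale extensions \cite{Fal}, $K$-theory \cite{Niz08}, the $h$-topology \cite{Bei}, or $\A_{\inf}$-cohomology \cite{BMS,CK}. Each proof produces its own isomorphism, and one needs to know that these agree in order to transfer a property from one to another. The known equalities, due to Nizio{\l} \cite{Niz09,Niz20} and Gilles \cite{Gil}, use additional structure supplied by the constructions. We ask here whether the statement of the conjecture already determines the isomorphism. We answer this question for quasi-projective varieties, for smooth varieties and for smooth projective varieties. The three answers are different.

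\subsection{Statement of the main theorems}

Let $K$ be a complete discretely valued field of characteristic $0$, with perfect residue field $k$ of characteristic $p$. Put $G_K=\Gal(\Kb/K)$ and $K_0=W(k)[\frac1p]$. A \emph{variety} is a reduced quasi-projective $K$-scheme; it need not be geometrically connected. We write $H^n(X)=H^n_{\et}(X\otimes_K\Kb,\Q_p)$. We write $H^n_{\HK}(X)$ for the Hyodo--Kato cohomology of $X\otimes_K\Kb$ defined in \cite{Bei}. It is a $(\varphi,N,G_K)$-module over $K_0^{\rm nr}$, whose extension to $\Kb$ is de Rham cohomology with its Hodge filtration.

\begin{Def}
Let $\CC$ be a category of varieties, or a category of $\OC_K$-schemes, in which case we take cohomology of the generic fibre. A \emph{period morphism of degree $n$} on $\CC$ is a family of $\Bst$-linear maps
\[ \alpha_X:H^n(X)\otimes_{\Q_p}\Bst\longrightarrow H^n_{\HK}(X)\otimes_{K_0^{\rm nr}}\Bst, \]
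functorial in $X\in\CC$, which commute with $G_K$, $\varphi$ and $N$, and respect the filtrations after extension to $\Bdr$. A \emph{multiplicative period isomorphism} consists of period morphisms in all degrees, which form an isomorphism of graded rings and give the tautological map in degree $0$.
\end{Def}

Beilinson's isomorphism $\aB$ \cite[\S3]{Bei} is a multiplicative period isomorphism on all varieties. Our main result is the following.

\begin{The}\label{thA}
Let $n\ge1$. Every period morphism of degree $n$ on the category of varieties is equal to $c\,\aB$ for a constant $c\in\Q_p$.
\end{The}

A period morphism is thus determined by its value on a single non-zero class. For constructions that apply only to smooth varieties, we need products.

\begin{The}\label{thB}
Two multiplicative period isomorphisms on the category of smooth varieties which agree on $H^1(\Gm)$ and on $H^2(\PP^1)$ are equal.
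\end{The}

Let us compare this with earlier work. The first criterion of Nizio{\l} (\cite{Niz09}, \cite[Th.~1.1]{Niz20}) says that there is only one period isomorphism compatible with the \'etale and syntomic Chern classes on higher $p$-adic $K$-theory. Her second criterion \cite[Th.~1.2]{Niz20} applies to integral morphisms of complexes that can be sheafified for the $h$-topology. She deduces that the syntomic, almost \'etale, motivic and $h$-topological isomorphisms agree. Gilles \cite{Gil} proves that the isomorphisms of Fontaine--Messing and \v{C}esnavi\v{c}ius--Koshikawa agree, by comparing the Koszul complexes that define them locally. Bhatt and Scholze \cite[Th.~18.2]{BS} prove a rigidity statement for the prismatic complex. Theorems \ref{thA} and \ref{thB} involve only rational cohomology groups.

The conjecture was first stated for smooth proper varieties, with compatibility with cup products, Poincar\'e duality and cycle classes. In that form it does not have a unique solution.

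\begin{The}\label{thC}
Suppose that $K$ is finite over $\Q_p$.
\begin{enumerate}
\item Choose a sign $\epsilon(E)$ for each $\Kb$-isogeny class of elliptic curves $E$ over $K$ without complex multiplication. There is a multiplicative period isomorphism on smooth projective varieties which agrees with $\aB$ on the classes of all algebraic cycles and equals $\epsilon(E)\aB$ on each $H^1(E)$.
\item There is a period morphism of degree $1$ on smooth varieties which is not a multiple of $\aB$.
\end{enumerate}
\end{The}

The missing axiom in the projective case is a weak form of integrality. Let $T^n(X)\subset H^n(X)$ be the image of cohomology with coefficients in $\Z_p$, and let $t\in\Acris$ be the cyclotomic period. We say that $\alpha'$ has \emph{bounded denominators with respect to $\alpha$} if for every $n$ there are integers $c,r\ge0$ such that
\begin{equation}\label{bounded}
p^ct^r\alpha'\big(T^n(X)\big)\subset\alpha\big(T^n(X)\otimes_{\Z_p}\Acris\big)
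\end{equation}
for all $X\in\CC$ whose generic fibre has dimension $n$.

\begin{The}\label{thD}
Let $\CC$ be the category of smooth projective $\OC_K$-schemes, or of projective strictly semistable $\OC_K$-schemes, or of smooth projective varieties. Let $\alpha,\alpha'$ be multiplicative period isomorphisms on $\CC$ which agree on $H^2(\PP^1)$. If $\alpha'$ has bounded denominators with respect to $\alpha$, there is a sign $\epsilon$ such that $\alpha'=\epsilon^n\alpha$ in every degree $n$.
\end{The}

Both signs occur, and $\epsilon$ can be read on one elliptic curve. Condition \eqref{bounded} can be checked on the two constructions separately. Let $\Lambda$ be the image of the log crystalline cohomology of $X$ over $\Acris$. It suffices that $\alpha'$ send $T^n(X)$ into $\Lambda$, and that $\alpha^{-1}$ send $\Lambda$ into $T^n(X)\otimes\Acris$, up to factors $p^ct^r$ that depend only on $n$. Bounds of this kind are what the integral comparison theorems provide; see for example \cite{Tsu}, \cite[Th.~1.1]{Gil} and \cite{BMS}.

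The proof of Theorem \ref{thA} also gives a statement about motives.

\begin{Cor}\label{nori}
Let $K$ be finite over $\Q_p$. The image of $G_K$ has trivial centralizer in Nori's motivic Galois group of $K$, taken with respect to the $p$-adic realization. In particular this group has trivial centre.
\end{Cor}

\begin{Rem}
Our method needs hypersurface sections, so it says nothing about non-algebraizable formal schemes, which are allowed in \cite{Gil}. It also uses the compatibility with Frobenius, so it does not apply to isomorphisms given only over $\Bdr$.
\end{Rem}

\subsection{Proof of Theorems \ref{thA} and \ref{thB}}

Any period morphism has the form $\aB\circ z$, where $z$ is a functorial $G_K$-equivariant endomorphism of $H^n$. We must show that $z$ is a scalar. This cannot be seen on one variety, since local Galois representations often have many endomorphisms.

We argue by induction on the dimension. Kummer theory gives a scalar in dimension $0$, and we subtract it from $z$. Let $U$ be smooth and affine of dimension $d$. For hypersurface sections $Y$ and $Y'$ we have exact sequences
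\begin{gather*}
H^d(U)\to H^d(U-Y)\to H^{d-1}(Y)(-1),\\
H^{d-1}(Y')\to H^d(U,Y')\to H^d(U).
\end{gather*}
After a reduction, which requires working with pairs, the induction hypothesis shows that $z$ on $H^d(U)$ factors through equivariant maps $H^d(U-Y)\to H^d(U)$ and $H^d(U)\to H^d(U,Y')$.

Now move $Y$ without changing it modulo $p$. The Frobenius structure stays constant, so the possible equivariant maps lie in a fixed $\Q_p$-vector space of finite dimension. By compactness, for general $Y$ every equivariant map respects the Hodge filtration along the whole family. But the step $F^d$ generates the de Rham cohomology of $U-Y$ under the Gauss--Manin connection. It follows that $z(H^d(U))$ has the Hodge--Tate weight of $\Q_p(-d)$ and no other. The dual argument with $Y'$ shows that its only weight is $0$. Hence $z=0$.

For Theorem \ref{thB} we realize the cohomology of pairs inside that of smooth varieties with equations $uv=f$.

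\begin{Rem}
Playing a constant Frobenius against a varying Hodge filtration is the idea of Lawrence and Venkatesh \cite{LV}. Generation by $F^d$ is Griffiths' calculus of pole orders \cite{Gri}. The reduction to affine pairs follows Beilinson and Nori, see \cite{HMS}. Equations $uv=f$ are used in the same spirit to construct smooth models of motivic spheres \cite{ADF}.
\end{Rem}

\subsection{Proof of Theorem \ref{thD}}

The exact sequences above are not available for smooth projective varieties, and we replace them by congruences. Let $Z$ have dimension $n+1$ and let $Y$ be a general hypersurface section of degree $p^m$. The compactness argument and the size of the monodromy group show that $z$ acts by a scalar on the vanishing cohomology of $Y$. On the other hand, every integral class coming from $Z$ is congruent modulo $p^m$ to a vanishing class. If the denominators are bounded, the action of $z$ on $H^n(Z)$ is therefore a $p$-adic limit of scalars.

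\medskip

\textbf{Notation and conventions.}
A \emph{pair} $(X,Z)$ is a variety with a closed subset, and $H^j(X,Z)$ is its relative cohomology. If $U\subset X$, we write $H^j(U,Z)$ for $H^j(U,U\cap Z)$. The letter $L$ denotes a finite extension of $K$ in $\Kb$. A variety $X$ over $L$ is also a variety over $K$, and $H^j(X)$ always refers to $X\otimes_K\Kb$. We put $\overline X=X\otimes_L\Kb$, so that $H^j(X)$ is induced from the representation $H^j(\overline X)$ of $G_L$.

Let $\Lb$ be the completion of the maximal unramified extension of $L$, and let $I_L$ be the inertia group. We apply Fontaine's functors $\Dst$ and $\Ddr$ over $\Lb$. A representation is \emph{of type $j$} if it is de Rham and the filtration on $\Ddr$ has its only jump at $j$; for example $\Q_p(-j)$ is of type $j$. This property is stable under subquotients, sums and conjugation by $G_K$, and can be tested on an open subgroup of inertia. A representation of two different types is zero.

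\section{Hypersurface sections in a residue disc}

In this section we introduce the models with which we work. We then show that at a general point of a residue disc, equivariant maps come from horizontal filtered maps.

\subsection{Triples}

Let $\varpi$ be a uniformizer of $L$. A \emph{triple} $(\XC,\DC_1,\DC_2)$ of dimension $d$ over $\OC_L$ consists of a closed subscheme $\XC$ of a projective space over $\OC_L$ and two horizontal divisors, such that $(\XC,\DC_1+\DC_2)$ is strictly semistable. This means that, Zariski locally, $\XC$ is \'etale over $\OC_L[x_0,\dots,x_d]/(x_0\cdots x_i-\varpi)$ and $\DC_1+\DC_2$ is given by $x_{i+1}\cdots x_j=0$. We denote generic fibres by Roman letters and put $U=X-D_1$. The triple is \emph{affine} if $\DC_1$ contains a hyperplane section. In this case $U$ is affine, and hypersurface sections are principal divisors on $U$.

A hypersurface section $\YC$ is \emph{transversal} if it meets transversally all strata of the special fibre of $(\XC,\DC_1+\DC_2)$. By Bertini's theorem over $\overline k$, such sections exist in every degree after a finite unramified extension of $L$. We obtain new triples by adding $\YC$ to $\DC_1$ or to $\DC_2$, or by intersecting with $\YC$.

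Poincar\'e duality takes the form \cite[\S2.4]{HMS}
\begin{equation}\label{dual}
H^j(X-D_1,D_2)^\vee\cong H^{2d-j}(X-D_2,D_1)(d).
\end{equation}
By Artin's theorem, $H^j(V,Z)=0$ if $V$ is affine and $j>\dim V$. Hence
\begin{equation}\label{vanish}
H^j(X-D_1,D_2)=0\quad\text{for } j<d,\text{ if } X-D_2\text{ is affine}.
\end{equation}

\begin{Lem}\label{reduce}
Let $n\ge1$ and let $(V,Z)$ be a pair such that $V-Z$ is smooth and dense. There are finitely many affine triples of dimension $n$ and morphisms $(U,D_2)\to(V,Z)$ such that $H^n(V,Z)\to\bigoplus H^n(U,D_2)$ is injective. If $Z$ is empty, one can take $D_2$ empty.
\end{Lem}

\begin{proof}
The irreducible components of $V$ meet inside $Z$, so we may assume $V$ irreducible. Choose a projective compactification of $V$ whose boundary is the support of a Cartier divisor, and a flat projective model of it over $\OC_K$. By de Jong's theorem \cite[Th.~6.5]{dJ}, this model has an alteration $\XC$, projective over some $\OC_L$, in which the inverse image of $V-Z$ is $X-D$ for a strictly semistable pair $(\XC,\DC)$. Let $D_1$ be the inverse image of the boundary and let $D_2$ be the sum of the other components of $D$. The map $\pi:U\to V$ is proper. Over the smooth variety $V-Z$, the trace shows that $\Q_p$ is a direct summand of $R\pi_*\Q_p$. Extending by zero, we see that $H^n(V,Z)\to H^n(U,D_2)$ is injective.

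Embed $\XC$ in $\PP^e$ with $e\ge n$. Replace the triple by its product with the dual projective space, in the Segre embedding, and add the incidence divisor to $\DC_1$. The new triple is affine, of dimension $d\ge n$. The new $U$ is an $\A^e$-bundle over the old one, so the cohomology is unchanged.

If $d>n$, take a transversal hyperplane section $\YC$; extending $L$ is injective on cohomology. By \eqref{vanish} we have $H^n(U,D_2+Y)=0$. Hence $H^n(U,D_2)\to H^n(U\cap Y,D_2)$ is injective. We repeat this until $d=n$.
\end{proof}

\subsection{Families with constant reduction}\label{families}

Fix a triple of dimension $d\ge1$ over $\OC_L$ and a form $s_0$ of degree $a$ over $\OC_L$ which defines a transversal section. Let $\mu_1,\dots,\mu_q$ be the monomials of degree $a$, and put
\[ s=s_0+p\sum_{i=1}^q\tau_i\mu_i,\qquad R=\OC_{\Lb}\langle\tau_1,\dots,\tau_q\rangle. \]
An \emph{unramified point} is an element $\tau\in\OC_{L'}^q$, with $L'/L$ finite and unramified. It defines a transversal section $\YC_\tau$ over $\OC_{L'}$. We consider two families of representations of $I_L$:
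\begin{itemize}
\item[(a)] $V_\tau=H^d(\overline U-\overline Y_\tau,\overline D_2)$;
\item[(b)] $V_\tau=H^{d-1}(\overline Y_\tau)/H^{d-1}(\overline X)$, when $D_1$ and $D_2$ are empty.
\end{itemize}
Let $S$ be the open subset of the affine space of forms of degree $a$ over $L$ where the section is transversal on the generic fibre. The de Rham versions of (a) and (b) are vector bundles on $S$, with the Gauss--Manin connection and the Hodge filtration by subbundles. In case (a) the fibre is the hypercohomology of
\begin{equation}\label{logcx}
\Omega^\bullet_X(\log(D_1+D_2+Y_\tau))(-D_2),
\end{equation}
filtered by the degree of forms. Let $\HC$ be the pullback of either bundle to $R[\frac1p]$.

\begin{Pro}\label{constant}
There are a finite-dimensional $\varphi$-module $\Delta$ over $W(\overline k)[\frac1p]$ and a horizontal isomorphism $\Delta\otimes R[\frac1p]\cong\HC$ with the following property. For every unramified point $\tau$, the representation $V_\tau$ is semistable, and $\Dst(V_\tau)$ is isomorphic to $\Delta$ equipped with the Hodge filtration of $\HC_\tau$.
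\end{Pro}

\begin{proof}
Let $(\ZC,\mathcal E)$ be a projective strictly semistable pair over $\OC_{\Lb}$, with the log structure given by $\mathcal E$ and the special fibre. By the semistable comparison theorem (\cite[\S3.3]{Bei}, \cite[\S3]{NN}), the \'etale cohomology of $Z-E$ is semistable, and its $\Dst$ is the Hyodo--Kato cohomology $\Delta^j$ of the log special fibre. The filtration comes from the isomorphisms
\begin{equation}\label{HKiso}
\Delta^j\otimes\Lb\xrightarrow{\sim}H^j_{\rm cris}\big((\ZC/p)/\OC_{\Lb}\big)[\tfrac1p]\xrightarrow{\sim}H^j(Z,\Omega^\bullet_Z(\log E)),
\end{equation}
where $\OC_{\Lb}$ has its standard log structure. The first depends only on the log scheme $\ZC/p$ (\cite[\S5]{HK}, \cite[\S1.16]{Bei}). The second is the comparison of crystalline cohomology with the de Rham cohomology of a lifting \cite[Th.~6.4]{Kato}. All these maps are functorial on the level of complexes.

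Let $\ZC_R$ be the formal family of pairs $(\XC,\DC_1+\YC_\tau)$ in case (a), or of the $\YC_\tau$ in case (b), and let $\ZC$ be its fibre at $\tau=0$. Since $s\equiv s_0$ modulo $p$, the log scheme $\ZC_R/p$ is the product of $\ZC/p$ with $\Spec R/p$. Pullback along the projection sends the crystalline cohomology of $\ZC/p$ to that of $\ZC_R/p$ over $\OC_{\Lb}$. The latter is the log de Rham cohomology of the total space $\ZC_R$, so its image in relative de Rham cohomology consists of horizontal sections. By functoriality, the resulting map specializes at every $\tau$ to the second isomorphism of \eqref{HKiso} for that fibre. A horizontal map which is bijective at one point is bijective. This proves case (a) when $D_2$ is empty. Case (b) follows on dividing by the cohomology of $X$.

In general we apply this to the diagram formed by $\XC$ and the intersections of components of $\DC_2$, each with the divisor cut out by $\DC_1+\YC_\tau$, and take total complexes. On the \'etale side we obtain relative cohomology. On the de Rham side we obtain a filtered resolution of \eqref{logcx}.
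\end{proof}

\subsection{General points}

\begin{Lem}\label{gauss}
Let $P$ be a finite projective $R[\frac1p]$-module and let $J\subset P$ be a $\Q_p$-subspace of finite dimension. There is an unramified point $\tau$ such that $J\to P_\tau$ is injective.
\end{Lem}

\begin{proof}
We may assume that $P$ is free, and give it the Gauss norm. Let $f\in J$ be non-zero. Scale it by an element of $\Lb^\times$ to have norm $1$, and reduce. We obtain a non-zero vector of polynomials over $\overline k$, with zero locus $Z_f\subsetneq\A^q_{\overline k}$. This locus depends only on the line $\Q_pf$, and $Z_{f'}=Z_f$ if $|f'-f|<|f|$. The projective space of $J$ is compact, so there are only finitely many loci $Z_f$. Any unramified point whose reduction avoids them has the required property.
\end{proof}

Let $(V'_\tau,\HC')$ be either $(V_\tau,\HC)$, or the constant family $(M,\Ddr(M)\otimes R[\frac1p])$ attached to a de Rham representation $M$ of $I_L$.

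\begin{Pro}\label{general}
There is an unramified point $\tau$ such that, for every $I_L$-equivariant map $f:V_\tau\to V'_\tau$, the map $\Ddr(f)$ extends to a horizontal map $\HC\to\HC'$ which respects the filtrations.
\end{Pro}

\begin{proof}
Put $\Delta'=\Delta$ in the first case and $\Delta'=\Dst(M)$ in the second. The $\Q_p$-vector space $\Hom_\varphi(\Delta,\Delta')$ has finite dimension, and its elements define horizontal maps $\HC\to\HC'$. Let $J$ be its image in $P=\Hom(\HC,\HC')/F^0$, and choose $\tau$ by Lemma \ref{gauss}. An equivariant map $f$ gives an element $\Dst(f)$ of $\Hom_\varphi(\Delta,\Delta')$. Its image in $P$ vanishes at $\tau$, and is therefore zero.
\end{proof}

\section{Galois representations of general sections}

We now determine the horizontal filtered maps in the two families of \S\ref{families}.

\subsection{The complement of a section}

\begin{Pro}\label{key}
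Let $(\XC,\DC_1,\DC_2)$ be a triple of dimension $d\ge1$ over $\OC_L$. After a finite unramified extension of $L$, there are transversal sections $\YC$ and $\YC'$ such that:
\begin{enumerate}
\item every $G_K$-equivariant map $H^d(U-Y,D_2)\to H^d(U,D_2)$ has image of type $d$;
\item every $G_K$-equivariant map $H^d(U,D_2)\to H^d(U,D_2+Y')$ has image of type $0$.
\end{enumerate}
\end{Pro}

\begin{proof}
Put $\Omega_m=H^0(X,\Omega^d_X(D_1)\otimes\OC(m))$. The module $\bigoplus_{m\ge0}\Omega_m$ is finitely generated over the polynomial ring. We can therefore choose $a$ such that
\begin{equation}\label{gen}
\Omega_{(l+1)a}=\textstyle\sum_i\mu_i\,\Omega_{la}\qquad\text{for all } l\ge1.
\end{equation}
Extend $L$ so that a transversal form $s_0$ of degree $a$ exists. Apply Proposition \ref{general} to the family (a) and to the constant family $M=H^d(U,D_2)$, and let $\tau$ be the point obtained.

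Let $f:V_\tau\to M$ be $I_L$-equivariant. It gives a horizontal map
\[ \lambda:\HC\longrightarrow(\Ddr(M)/F^d)\otimes R[\tfrac1p] \]
which vanishes on $F^d\HC$. We claim that $\lambda=0$. The cohomology of \eqref{logcx} does not change if we allow poles of any order along $Y_\tau$, and $X-Y_\tau$ is affine. Hence $\HC$ is generated by the classes $[\omega/s^l]$, with $l\ge1$ and $\omega\in\Omega_{la}$. For $l=1$ these classes are logarithmic, so they lie in $F^d\HC$. The connection is given by
\[ \nabla_{\partial/\partial\tau_i}[\omega/s^l]=-lp\,[\mu_i\omega/s^{l+1}]. \]
The kernel of $\lambda$ is stable under $\nabla$. By \eqref{gen} and induction on $l$, it contains all the generators. This proves the claim.

Thus $\Ddr(f)$ takes values in $F^d$. Since $F^{d+1}\HC=0$, the image of $f$ is of type $d$.

Let $L'/L$ be any finite unramified extension over which $\tau$ is defined. Then $H^d(U_{L'}-Y_\tau,D_2)$ is the sum of the $G_K$-translates of $V_\tau$. The algebra $L'\otimes_KK^{\rm nr}$ is a product of copies of $L\otimes_KK^{\rm nr}$, so $H^d(U_{L'},D_2)$ is a sum of copies of $M$ as a representation of $I_L$. A $G_K$-equivariant map between these two spaces therefore sends $V_\tau$, and each of its translates, onto a representation of type $d$. This proves (1) over every such $L'$.

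For (2), apply (1) to the triple $(\XC,\DC_2,\DC_1)$ and use the duality \eqref{dual}.
\end{proof}

\subsection{Vanishing cohomology}

\begin{Pro}\label{van}
Let $\ZC$ be a strictly semistable closed subscheme of a projective space over $\OC_L$, such that $\overline Z$ is connected of dimension $n+1\ge2$. For every sufficiently large $a$, there is a transversal section $\YC$ of degree $a$, over a finite unramified extension of $L$, such that every $I_L$-equivariant endomorphism of $H^n(\overline Y)/H^n(\overline Z)$ is a scalar.
\end{Pro}

\begin{proof}
By Proposition \ref{general} for the family (b), it suffices to show that the horizontal sections of $F^0\End(\HC)$ are scalars. Let $\mathcal V$ be the algebraic bundle on $S$ from which $\HC$ comes. Let $\mathcal N\subset\End(\mathcal V)^\vee$ be the smallest $\nabla$-stable submodule containing the annihilator of $F^0\End(\mathcal V)$. It is a subbundle, and its formation commutes with extension of the base field. Its annihilator $\mathcal A$ is a $\nabla$-stable subbundle of $F^0\End(\mathcal V)$. A horizontal section of $F^0\End(\HC)$ is killed by $\mathcal N$, so it is a section of $\mathcal A$. We must show that $\mathcal A$ has rank one. For this we descend to a finitely generated field and then work over $\mathbb C$.

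Let $V$ be a fibre of $\mathcal V$ and let $G$ be the Zariski closure of the monodromy group. The space $V$ is the vanishing cohomology. It is irreducible under $G$, and $G$ is either finite or the full orthogonal or symplectic group of $V$ \cite[\S4.4]{WeilII}. The dimension of $F^nV$ is $h^0(Y,\Omega^n_Y)-h^0(Z,\Omega^n_Z)$, which tends to infinity with $a$. By Hodge symmetry $F^nV\ne V$. So for large $a$ we have $\dim V\ge5$ and $0\ne F^nV\ne V$.

If $G$ were finite, the Hodge filtration would be horizontal by the theorem of the fixed part \cite[\S4.1]{HodgeII}. This contradicts irreducibility. Hence $\End(V)=\mathbb C\oplus\mathfrak g\oplus\mathfrak p$, where $\mathfrak g$ is the Lie algebra of $G$ and $\mathfrak p$ is the space of self-adjoint endomorphisms of trace zero. These summands are irreducible and pairwise non-isomorphic, and $[\mathfrak p,\mathfrak p]=\mathfrak g$. The fibre of $\mathcal A$ is a $G$-stable subspace of $\End(V)$ which preserves $F^nV$. If it contained $\mathfrak g$ or $\mathfrak p$, then $\mathfrak g$ would preserve $F^nV$. This is impossible, since $\mathfrak g$ acts irreducibly.
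\end{proof}

\section{Endomorphisms of \'etale cohomology}

The aim of this section is to prove the following form of Theorem \ref{thA}.

\begin{The}\label{rigidA}
For $n\ge1$, every $G_K$-equivariant endomorphism $z$ of the functor $H^n$ on varieties is a scalar.
\end{The}

We call \emph{operator of degree $j$} a $G_K$-equivariant endomorphism of the functor $H^j$ on pairs. Let $X\sqcup_ZX$ be obtained by gluing two copies of $X$ along $Z$. It is finite over $X$, hence a variety, and $H^n(X,Z)$ is the kernel of the restriction from $H^n(X\sqcup_ZX)$ to the second copy. So $z$ extends uniquely to an operator of degree $n$.

\subsection{Boundary maps and residues}

The pairs $\II=(\A^1,\{0,1\})$ and $\GG=(\Gm,\{1\})$ have cohomology only in degree $1$, equal to $\Q_p$ and $\Q_p(-1)$ respectively. The K\"unneth formula gives
\[ H^j((X,Z)\times\II)=H^{j-1}(X,Z),\qquad H^j((X,Z)\times\GG)=H^{j-1}(X,Z)(-1). \]
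An operator $w$ of degree $j$ thus defines operators $w^{\II}$ and $w^{\GG}$ of degree $j-1$. Exchanging the factors shows that $(w^{\II})^{\GG}=(w^{\GG})^{\II}$.

\begin{Lem}\label{boundary}
For closed subsets $Z\subset Z'\subset X$, the boundary map $\partial:H^{j-1}(Z',Z)\to H^j(X,Z')$ satisfies $w\partial=\partial w^{\II}$.
\end{Lem}

\begin{proof}
In $X\times\A^1$, consider the mapping cylinder $C=(X\times\{0\})\cup(Z'\times\A^1)$ and its closed subsets $C_1=(Z'\times\{1\})\cup(Z\times\A^1)$ and $C_2=C_1\cup(X\times\{0\})$. We have morphisms of pairs
\[ (Z',Z)\times\II\longrightarrow(C,C_2)\longleftarrow(C,C_1)\longrightarrow(X,Z'). \]
The first is an isomorphism on cohomology by excision, and the last by homotopy invariance. Up to sign, the resulting map $H^j((Z',Z)\times\II)\to H^j(X,Z')$ is $\partial$.
\end{proof}

Let $\theta$ be a generator of $H^1(\Gm)$. The next lemma applies in particular to $w'=w^{\GG}$.

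\begin{Lem}\label{residue}
Let $U$ be smooth and affine, let $Y=\{f=0\}$ be a smooth divisor, and let $D$ be a divisor such that $D+Y$ has strict normal crossings. Let $w,w'$ be operators of degrees $j,j-1$ such that $w(y\times\theta)=w'(y)\times\theta$ for all $y$. Then the residue map
\[ \res:H^j(U-Y,D)\to H^{j-1}(Y,D)(-1) \]
satisfies $\res\circ\,w=w'\circ\res$. If $D$ is empty, $w$ and $w'$ need only be defined on smooth varieties.
\end{Lem}

\begin{proof}
We first construct a retraction onto $Y$ which respects $D$. Let $E_i$ be the components of $D$. Let $Q$ be the affine scheme of tuples $(u,y,(\lambda_i))$, where $u\in U$, $y\in Y$, and $\lambda_i$ is a linear map from the fibre of $\OC(E_i)$ at $u$ to its fibre at $y$ which preserves the canonical section. If $x_i$ is a local equation of $E_i$, then $Q$ is given by the equations $x_i(y)=\lambda_ix_i(u)$. It is smooth over $U$, because the divisors $E_i\cap Y$ cross normally. It has the section $y\mapsto(y,y,\mathrm{id})$ over $Y$. By \cite[Tag 07M7]{Stacks}, this section extends to an affine \'etale $U$-scheme $U'$ with $U'\times_UY=Y$. We obtain a retraction $\rho:U'\to Y$ which sends the inverse image $D'$ of $D$ into $D\cap Y$.

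Residues commute with \'etale pullback, so we may replace $(U,D)$ by $(U',D')$. Put $\sigma(y)=(\rho,f)^*(y\times\theta)$. With a suitable basis of $\Q_p(-1)$ we have $\res\circ\,\sigma=\mathrm{id}$, and by hypothesis $w\sigma=\sigma w'$. The kernel of $\res$ is the image of $H^j(U',D')$, so it is stable under $w$. The required identity therefore holds on the image of $\sigma$ and on the kernel of $\res$, which together span.
\end{proof}

\subsection{Dimension zero}

\begin{Lem}\label{kummer}
If $w$ is an operator of degree $1$, then $w^{\II}$ and $w^{\GG}$ are the same scalar.
\end{Lem}

\begin{proof}
Let $c$ be the scalar by which $w$ acts on $H^1(\GG)$. By functoriality it suffices to show that $w^{\II}=w^{\GG}=c$ on $A=H^0(P)$, where $P=\Spec L$ and $L/K$ is Galois.

Consider first the extension
\[ 0\to A\to H^1(P\times\Gm,P\times\{1,p\})\to A(-1)\to0. \]
By Lemma \ref{boundary}, $w$ induces $w^{\II}$ on the left and $w^{\GG}$ on the right. Over $L$, the class of this extension in $\End(A)\otimes H^1(L,\Q_p(1))$ is $\pm\,\mathrm{id}\otimes[p]$. The Kummer class $[p]$ is non-zero, so $w^{\II}=w^{\GG}$ on $A$.

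Next, let $y\in L$ be a small element which generates a normal basis of $L/K$, and put $x=\exp(y)$. The conjugates of $x$ are distinct, and their Kummer classes in $H^1(L,\Q_p(1))$ are linearly independent over $\Q_p$. Embed $P$ in $\Gm$ by $x$. The extension
\[ 0\to A\to H^1(\Gm,\{1\}\cup P)\to\Q_p(-1)\to0 \]
has class $\pm[x]$ in $H^1(K,A(1))=H^1(L,\Q_p(1))$. Hence the element $w^{\II}-c$ of $\End_{G_K}(A)=\Q_p[\Gal(L/K)]$ kills $[x]$. It is therefore zero.
\end{proof}

\subsection{Proof of Theorem \ref{rigidA}}

Let $z^{a,b}$ be the operator of degree $n-a-b$ obtained from $z$ by applying $a$ times the construction $w\mapsto w^{\II}$ and $b$ times the construction $w\mapsto w^{\GG}$. By Lemma \ref{kummer}, the operators $z^{a,b}$ with $a+b=n$ are all equal to one scalar. Subtracting it from $z$, we may assume that they vanish. We have to show that $z=0$.

We claim that for $0\le d\le n$, each $w=z^{a,b}$ of degree $d$ vanishes on $A=H^d(U,D_2)$ for every affine triple of dimension $d$. This holds for $d=0$. Let $d\ge1$ and assume the claim for $d-1$.

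We are free to make unramified extensions of $L$, since they are injective on cohomology. For any transversal section $\YC$, the map $H^d(U,D_2+Y)\to A$ is surjective by Artin's theorem. So we may assume that $X-D_2$ is affine. Take $\YC$ and $\YC'$ as in Proposition \ref{key}. We have $H^{d-2}(U\cap Y,D_2)=0$ by \eqref{vanish}, and we obtain exact sequences
\begin{gather}
0\to A\to H^d(U-Y,D_2)\xrightarrow{\res}H^{d-1}(U\cap Y,D_2)(-1),\label{seq1}\\
H^{d-1}(U\cap Y',D_2)\xrightarrow{\partial}H^d(U,D_2+Y')\to A\to0.\label{seq2}
\end{gather}
By induction, $w^{\GG}$ and $w^{\II}$ vanish on the terms of degree $d-1$.

By Lemma \ref{residue}, $w$ maps the middle term of \eqref{seq1} into $A$. Proposition \ref{key}(1) shows that $w(A)$ is of type $d$. By Lemma \ref{boundary}, the action of $w$ on the middle term of \eqref{seq2} factors through a map $A\to H^d(U,D_2+Y')$. The space $w(A)$ is a quotient of the image of this map, so it is of type $0$ by Proposition \ref{key}(2). As $d\ne0$, we get $w(A)=0$. This proves the claim.

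Now let $V$ be any variety. By Jouanolou's device, there is a bundle in affine spaces over $V$ whose total space is affine, so we may assume $V$ affine. The basic lemma of Beilinson and Nori \cite[\S2.5]{HMS} provides a closed subset $V'$ of smaller dimension with $H^j(V,V')=0$ for $j\ne\dim V$. If $\dim V>n$, then $H^n(V)$ embeds in $H^n(V')$. So we may assume that $\dim V\le n$. Let $Z$ be the singular locus of $V$. By Artin's theorem, $H^n(V,Z)\to H^n(V)$ is surjective. By Lemma \ref{reduce} and the claim for $d=n$, the operator $z$ vanishes on $H^n(V,Z)$. \qed

\section{Passage to smooth varieties}

Here $z$ is given only on smooth varieties, and we cannot use pairs directly.

\begin{The}\label{rigidB}
Let $z$ be a functorial $G_K$-equivariant automorphism of the graded ring $H^*(X)$ on smooth varieties. If $z$ is the identity in degree $0$, on $H^1(\Gm)$ and on $H^2(\PP^1)$, then $z$ is the identity.
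\end{The}

\subsection{Gysin maps}

By Lemma \ref{residue}, $z$ commutes with residues along principal smooth divisors in smooth affine varieties. For Gysin maps we use the standard deformation to the normal cone.

\begin{Lem}\label{gysin}
If $i:Y\to V$ is a smooth divisor in a smooth variety, then $zi_*=i_*z$.
\end{Lem}

\begin{proof}
The automorphism $z$ fixes the hyperplane class of every projective space. Hence it fixes the first Chern class of every line bundle.

Let $M$ be the blow-up of $Y\times\{0\}$ in $V\times\A^1$, with exceptional divisor $\pi:P\to Y$. Let $V_0\cong V$ be the strict transform of $V\times\{0\}$. A class on $M$ which vanishes on $P$ comes from $V\times\A^1$, so it is zero if it also vanishes on $V_0$. The strict transform of $Y\times\A^1$ misses $V_0$ and meets $P$ transversally in a section $\Sigma$ of $\pi$. For $y\in H^*(Y)$, let $\xi(y)$ be the Gysin image in $M$ of the pullback of $y$ to $Y\times\A^1$. Its restrictions to $V_0$, $P$ and $V\times\{1\}$ are $0$, $\pi^*y\cup c_1(\OC(\Sigma))$ and $i_*y$. The first two show that $z\xi(y)=\xi(zy)$, and the third gives the lemma.
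\end{proof}

\subsection{Smooth models of pairs}

Let $U$ be smooth and affine of dimension $d$. Let $D=E_1+\dots+E_r$ be a divisor with strict normal crossings, where each $E_i$ is smooth, possibly empty or disconnected. Define
\[ W=W(U;E_1,\dots,E_r)\subset\textstyle\bigoplus_i(\OC(E_i)\oplus\OC) \]
by the condition that, for each $i$, the product $u_iv_i$ of the two coordinates is the canonical section of $\OC(E_i)$. This is a smooth affine variety of dimension $d+r$.

\'Etale locally, the projection $\pi:W\to U$ is a smooth base change of a product of maps $(u,v)\mapsto uv$. For one such map, $R^0=\Q_p$, the sheaf $R^1$ is $\Q_p(-1)$ on $\Gm$ extended by zero, and the other direct images vanish. Over $U-D$ the $v_i$ identify $W$ with $(U-D)\times\Gm^r$. Hence $R^j\pi_*\Q_p=0$ for $j>r$, and $R^r\pi_*\Q_p$ is the extension by zero of $\Q_p(-r)$ from $U-D$. The Leray spectral sequence and Artin's theorem give
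\begin{equation}\label{model}
H^{d+r}(W)\cong H^d(U,D)(-r),
\end{equation}
compatibly with restriction to affine open subsets of $U$.

Let $Y$ be a smooth divisor transversal to $D$. Put $W_Y=W\times_UY$ and $W'=W(U;E_1,\dots,E_r,Y)$. The divisor $v_{r+1}=0$ in $W'$ is a line bundle over $W_Y$, and its complement is $W\times\Gm$. The Gysin sequence becomes
\begin{equation}\label{seq3}
H^{d+r-1}(W_Y)(-1)\to H^{d+r+1}(W')\to H^{d+r}(W)(-1)\to0.
\end{equation}
It commutes with $z$, by Lemma \ref{gysin} and multiplicativity.

\subsection{Proof of Theorem \ref{rigidB}}

We show by induction on $d$ that $w=z-1$ vanishes on $A=H^{d+r}(W)$, for every affine triple of dimension $d$ and every presentation of $D_2$ as a sum of $r$ smooth divisors. For $d=0$ we have $W=U\times\Gm^r$, and this follows from the hypotheses.

Let $d\ge1$. By \eqref{seq3} we may add a transversal section to $D_2$, so we assume that $X-D_2$ is affine. Take $\YC$ and $\YC'$ as in Proposition \ref{key}. By \eqref{seq1} and \eqref{model}, the sequence
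\[ 0\to A\to H^{d+r}(W-W_Y)\xrightarrow{\res}H^{d+r-1}(W_Y)(-1) \]
is exact. By induction $w$ vanishes on the last term, so it maps the middle term into $A$. By \eqref{model} and Proposition \ref{key}(1), $w(A)$ is of type $d+r$.

Now use \eqref{seq3} for $Y'$. By induction $w$ vanishes on the first term, so its action on the second factors through a map
\[ H^d(U,D_2)(-r-1)\to H^d(U,D_2+Y')(-r-1). \]
By Proposition \ref{key}(2), $w(A)(-1)$ is of type $r+1$, that is, $w(A)$ is of type $r$. Hence $w(A)=0$.

The case $r=0$, together with Lemma \ref{reduce} for empty $Z$, proves the theorem. \qed

\section{Congruences for smooth projective varieties}

In this section $\CC$ is one of the three categories of Theorem \ref{thD}.

\begin{The}\label{rigidD}
Let $z$ be a functorial $G_K$-equivariant automorphism of the graded ring $H^*(X)$ on $\CC$ which is the identity in degree $0$. Suppose that for every $n$ there is an integer $c$ such that $p^cz$ preserves $T^n(X)$ whenever the generic fibre of $X$ has dimension $n$. Then there is $\lambda\in\Q_p^\times$ such that $z=\lambda^n$ in every degree $n$.
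\end{The}

\begin{proof}
Since $z$ fixes idempotents, it acts on the cohomology of each geometric connected component. In particular, for $X$ over $L$ it acts on $H^*(\overline X)$, commuting with $G_L$. This action is unchanged by an extension of $L$ that keeps $X$ in $\CC$. All three categories are stable under unramified extensions and transversal sections. Fix $n\ge1$ and the corresponding $c$. We omit Tate twists.

(i) \emph{Dimension $n+1$.} Let $\ZC$ be as in Proposition \ref{van}, and suppose that $\ZC$, or its generic fibre, lies in $\CC$. For large $m$, let $i:\overline Y\to\overline Z$ be the section of degree $p^m$ given by that proposition. By the hard Lefschetz theorem,
\[ H^n(\overline Y)=i^*H^n(\overline Z)\oplus V,\qquad V=\ker(i_*)=\big(i^*H^n(\overline Z)\big)^\perp. \]
The ring automorphism $z$ preserves the first summand, hence also $V$. By Proposition \ref{van} it acts on $V$ by a scalar $\lambda_m$. This scalar is an eigenvalue of $z$, so $p^c\lambda_m\in\Z_p$.

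We use the weak Lefschetz theorem with coefficients in $\Z_p$. It says that $i^*$ is injective on $H^n$ with torsion-free cokernel, and that $i_*:H^n(\overline Y,\Z_p)\to H^{n+2}(\overline Z,\Z_p)$ is surjective. Let $h$ be the hyperplane class and let $x\in H^n(\overline Z,\Z_p)$. Choose $y\in H^n(\overline Y,\Z_p)$ with $i_*y=hx$. Since $i_*i^*x=p^mhx$, the class $i^*x-p^my$ lies in $V$. Therefore
\[ i^*(z-\lambda_m)x=p^m(z-\lambda_m)y\in p^{m-c}\,T^n(\overline Y). \]
As the cokernel of $i^*$ is torsion-free, we obtain
\[ (z-\lambda_m)\,T^n(\overline Z)\subset p^{m-c}\,T^n(\overline Z). \]
The integer $c$ does not depend on $m$. So the action of $z$ on $H^n(\overline Z)$ is a limit of scalars, and is a scalar.

(ii) \emph{General case.} Let $X\in\CC$. We may assume that it is geometrically connected over some $L$; for the first two categories, $L/K$ is unramified. For the third category, de Jong's theorem lets us assume that $X$ has a projective strictly semistable model, since alterations are injective on cohomology. Fix an elliptic curve $E$ over $\OC_K$. Take the product of the model with $E^{n+1}$ and cut it by transversal hyperplanes until we reach a scheme $\ZC$ of relative dimension $n+1$. By the K\"unneth formula and the weak Lefschetz theorem, $H^n(\overline X)\oplus H^n(E^{n+1})$ embeds in $H^n(\overline Z)$. By (i), $z$ acts on both summands by the same scalar, which is thus independent of $X$. If $\lambda$ is this scalar for $n=1$, then it is $\lambda^n$ in general, because $H^n(E^{n+1})=\bigwedge^nH^1(E^{n+1})$.
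\end{proof}

\section{Comparison of period morphisms}

We deduce the uniqueness statements, and then construct the examples of Theorem \ref{thC}.

\subsection{Uniqueness}

Let $\alpha$ and $\alpha'$ be period morphisms of degree $n$, with $\alpha$ bijective. Then $\alpha$ is strictly compatible with the filtrations: it induces a bijective morphism between the admissible filtered modules $D_{\rm pst}(H^n(X))$ and $H^n_{\HK}(X)$. So $\alpha^{-1}\alpha'$ is an endomorphism of $H^n(X)\otimes\Bst$ which respects $\varphi$, $N$ and the filtration. Since
\[ \Bst^{\varphi=1,N=0}\cap F^0\Bdr=\Q_p, \]
it has the form $z\otimes1$, where $z$ is a functorial $G_K$-equivariant endomorphism of $H^n(X)$. Conversely, every such $z$ gives a period morphism $\alpha\circ(z\otimes1)$.

\begin{proof}[Proof of Theorems \ref{thA}, \ref{thB} and \ref{thD}]
Theorem \ref{thA} follows from Theorem \ref{rigidA} with $\alpha=\aB$, and Theorem \ref{thB} follows from Theorem \ref{rigidB}.

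Under condition \eqref{bounded}, every matrix coefficient $b$ of $z$ in a basis of $T^n(X)$ satisfies $p^cb\,t^r\in\Acris$. The ring $\Acris$ is $p$-adically separated, so $t^r$ is divisible by only finitely many powers of $p$. The valuation of $b$ is therefore bounded below in terms of $c$ and $r$. Theorem \ref{rigidD} gives $z=\lambda^n$ in degree $n$, and the condition on $\PP^1$ gives $\lambda^2=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{nori}]
Let $g$ be a point of the centralizer with values in a $\Q_p$-algebra $B$. It acts functorially on the modules $H^n(X,Z)\otimes B$. Composing with a linear form $B\to\Q_p$ gives an operator of degree $n$, which is a scalar for $n\ge1$ by Theorem \ref{rigidA}. Hence $g$ acts in degree $n\ge1$ by an element of $B$. This element is $1$, because $H^n(\II^n)$ is the unit motive. Degree $0$ follows by taking the product with $\II$. The motives of pairs generate Nori's category as a Tannakian category \cite[Ch.~9]{HMS}, so $g=1$.
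\end{proof}

\subsection{Proof of Theorem \ref{thC}}

(1) We use the semisimple Tannakian category of motives over $K$ that Andr\'e constructs from motivated cycles \cite{And}. Let $G$ be the automorphism group of its $p$-adic realization. It is a pro-reductive group over $\Q_p$, and $G_K$ acts through $G(\Q_p)$. After a choice of embedding $\Kb\to\mathbb C$, its image on any motive contains the Mumford--Tate group. A central element $z\in G(\Q_p)$ acts on smooth projective varieties as a functorial $G_K$-equivariant automorphism of the graded ring $H^*$.

Let $E$ be an elliptic curve without complex multiplication. Then $G$ surjects onto $\mathrm{GL}(H^1(E))$. Let $G'$ be a quotient of finite type of $G$ through which this action factors. Over $\overline\Q_p$, exactly one almost simple factor of the identity component of $G'$ acts non-trivially on $H^1(E)$. By uniqueness it is defined over $\Q_p$ and normal in $G'$. It maps isomorphically onto $\mathrm{SL}_2$, which is simply connected. Passing to the limit over $G'$, we obtain a normal subgroup $N_E\cong\mathrm{SL}_2$ of $G$. Its centre is a normal subgroup of order two, so its element $z_E=-1$ is central in $G$.

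Let $E'$ be another such curve, not isogenous to $E$ over $\Kb$. The Mumford--Tate group of $E\times E'$ contains $\mathrm{SL}_2\times\mathrm{SL}_2$. Hence $N_E$ acts trivially on $H^1(E')$ and commutes with $N_{E'}$. Choose one curve in each isogeny class. A quotient of finite type of $G$ has finitely many almost simple factors, so only finitely many of the $N_E$ have non-trivial image in it. The product
\[ z=\prod_{\epsilon(E)=-1}z_E \]
is therefore a well-defined central element of $G(\Q_p)$, and it acts by $\epsilon(E)$ on $H^1(E)$. The groups $N_E$ are connected and semisimple, so they act trivially on Artin motives and their Tate twists. Thus $z$ fixes $H^0$ and the classes of all algebraic cycles over $\Kb$. In particular it commutes with $\Kb$-isogenies. The isomorphism $\aB\circ(z\otimes1)$ has the required properties.

\smallskip

(2) Let $E$ be the canonical lift of an ordinary elliptic curve over $k$. Then $\End_K(E)\otimes\Q_p=\Q_p\times\Q_p$, and accordingly $H^1(E)=\chi\oplus\chi^{-1}(-1)$, where $\chi$ is an unramified character of infinite order.

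Let $X$ be smooth, with smooth projective compactification $X^c$. The subspace $H^1(X^c)\subset H^1(X)$ is a Tate twist of the rational Tate module of the Picard variety of $X^c$, which is functorial in $X$ up to isogeny. Project onto the $E$-isotypic part, and then apply the idempotent of $\End_K(E)\otimes\Q_p$ that cuts out $\chi^{-1}(-1)$. This gives a functorial equivariant projector $e_X$ of $H^1(X^c)$, whose image $M_X$ is a sum of copies of $\chi^{-1}(-1)$.

The quotient $H^1(X)/H^1(X^c)$ is $A(-1)$ for a representation $A$ with finite image. Put $V=\Hom(A(-1),M_X)$, a sum of copies of $A^\vee\otimes\chi^{-1}$. Since $H^1(X)$ is de Rham, the obstruction to extending $e_X$ to an equivariant map $H^1(X)\to M_X$ lies in $H^1_g(K,V)$. By \cite[\S3.8]{BK}, with Fontaine's functors now taken over $K$,
\[ \dim H^1_g(K,V)=\dim H^0(K,V)+\dim\Ddr(V)/F^0+\dim D_{\rm cris}(V^\vee(1))^{\varphi=1}, \]
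where the dimensions are over $\Q_p$. The first term vanishes because $\chi$ has infinite order. The other two vanish because $V$ is potentially unramified. Hence the extension exists. It is unique since $H^0(K,V)=0$, and the same vanishing shows that it is functorial in $X$. We obtain a functorial equivariant projector $e$ of $H^1$ on smooth varieties, of rank one on $H^1(E)$. The period morphism $\aB\circ(e\otimes1)$ is not a multiple of $\aB$. \qed

\end{document}
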